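\documentclass[english]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}
\begin{document}

\title{Unitary continuum perturbation theory to all orders and its exact
radius of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perturbation theory for scattering states is unitary at every order if one
expands the generator of the transformation between the free and interacting
Hamiltonians. Hoffmann constructed this expansion formally, to second order,
for the radial Schr\"odinger equation. We construct it to all orders, without
spherical symmetry, and prove that it converges in operator norm, with an
explicit error bound. For a potential of one sign in three dimensions, the
radius of convergence is exactly the critical coupling at which the attractive
potential begins to bind, and no other choice of generator does better.
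Convergence up to that coupling persists in the presence of a repulsive Coulomb
field of any strength. Other authors have proved convergence of the related
Magnus series when the time integral of the norm of the interaction is less
than $\pi$, a condition that never holds in scattering from a static potential.
We prove convergence on all time intervals, including infinite ones, under a
resolvent condition with the best possible constant. Formulae and bounds are
given for the phase shifts at every order and are tested against the exact
solution for the spherical well or barrier.
\end{abstract}
\maketitle

\section{Introduction}

This paper is motivated by a question about exponential perturbation theories.
An approximation $e^{-i\Theta}$ with $\Theta$ Hermitian is unitary however poor
it may be. To know that it improves as terms are added to $\Theta$, we need the
series for the logarithm of an operator to converge, and this does not follow
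from convergence of the series for the operator itself. We settle the question
for potential scattering, where the spectrum is continuous and the energy
denominators vanish.

Hoffmann \cite{Hoffmann1} proposed solving the radial Schr\"odinger equation by
requiring
\begin{equation}
U_{if}\,H_{f}\,U_{if}^{\dagger}=H_{i}\equiv H_{f}+\lambda U,\qquad
U_{if}=e^{-i\Theta},\qquad
\Theta=\sum_{n=1}^{\infty}\frac{\lambda^{n}}{n!}\,\Theta^{(n)}.
\label{eq:problem}
\end{equation}
Here $H_{f}$ is the free Hamiltonian and $V=\lambda U$ is the potential. Using a
principal part rule for the singular denominators, he found $\Theta^{(1)}$,
$\Theta^{(2)}$ and the phase shifts to second order. He later included a Coulomb
potential in $H_{f}$, again to second order, and conjectured that the higher
terms would be finite \cite{Hoffmann2}. Convergence of the generator was not
established in either paper.

Kohn \cite{Kohn} estimated the radii of convergence of the partial wave Born
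series, and Davies \cite{Davies} related convergence of the Born series to the
absence of bound states for $-|V|$. Kato \cite{Kato} (see also \cite{Simon})
gave the operator form of such results. If $U=A^{\dagger}CA$ with $\|C\|\leq1$,
the M{\o}ller operators are analytic in $\lambda$ when
\begin{equation}
q\equiv|\lambda|\,\kappa<1,\qquad
\kappa\equiv\sup_{\mathrm{Im}\,z\neq0}\|A(H_{f}-z)^{-1}A^{\dagger}\|.
\label{eq:kato}
\end{equation}
This controls the M{\o}ller operators but not their logarithms, except for
smaller couplings at which the operators stay close to the identity.

Moan and Niesen \cite{MoanNiesen} and Casas \cite{Casas} considered the
logarithm of a time evolution operator, whose expansion is the Magnus series
\cite{Blanes}. They proved convergence when
\begin{equation}
\int_{s}^{t}dt'\,\|V_{I}(t')\|<\pi.
\label{eq:pi}
\end{equation}
Lakos \cite{Lakos} obtained sharp results of this type in Banach algebras by
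developing the resolvent method of Mielnik and Pleba\'nski \cite{MP}. For a
static potential in the interaction picture, however, $\|V_{I}(t')\|=\|V\|$, so
Eq.~(\ref{eq:pi}) fails on an infinite interval at every nonzero coupling.
Burgarth \textit{et al}. \cite{Burgarth} treat unbounded, periodic Hamiltonians
with error bounds that do not require the series to converge. The Magnus series
for the logarithm of the $S$ matrix is also being developed order by order in
field theory \cite{Damgaard,Brandhuber,Guo}.

We will prove that Eq.~(\ref{eq:kato}) alone, with no loss in the constant,
implies norm convergence of both the series for $\Theta$ and the Magnus series
on any time interval. For a particle of mass $m$ in three dimensions
($\hbar=1$), define
\begin{equation}
\frac{1}{\lambda_{c}}=\sup_{\phi}
\frac{\int d^{3}r\,|U|\,|\phi|^{2}}{\frac{1}{2m}\int d^{3}r\,|\nabla\phi|^{2}},
\label{eq:lambdac}
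\end{equation}
so that $\lambda_{c}$ is the largest coupling with $H_{f}-\lambda|U|\geq0$. Our
main result is that
\begin{equation}
\frac{\|\Theta^{(n)}\|}{n!}\leq\frac{2(n+1)^{2}}{\lambda_{c}^{\,n}}
\quad\text{for all }n,
\qquad\text{and}\qquad
\limsup_{n\to\infty}\Big(\frac{\|\Theta^{(n)}\|}{n!}\Big)^{1/n}
=\frac{1}{\lambda_{c}}
\quad\text{if }U\text{ has one sign}.
\label{eq:main}
\end{equation}
The only assumption is $\lambda_{c}>0$. The potential may be unbounded and
noncentral.

In section \ref{sec:unitary} we construct the transformation to all orders and
identify it with the principal part solution. The central estimate, which
controls its logarithm, is proved in section \ref{sec:convergence}. In section
\ref{sec:radius} we find the radius of convergence and evaluate it for the
spherical well or barrier. Section \ref{sec:coulomb} adds the Coulomb potential
and section \ref{sec:phase} treats the phase shifts. We compare with the Born
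and Magnus series in section \ref{sec:comparison} and summarize in section
\ref{sec:conclusions}.

\section{\label{sec:unitary}Unitary transformation to all orders}

Let $H_{f}\geq0$ be self-adjoint on a separable Hilbert space $\mathcal{H}$,
with form domain $\mathcal{Q}=D(H_{f}^{1/2})$. Let $A$ be a closed operator whose
domain contains $\mathcal{Q}$. We regard $A^{\dagger}$ as a map from
$\mathcal{H}$ to the dual of $\mathcal{Q}$, and take $U=A^{\dagger}CA$ as a
quadratic form, with $C=C^{\dagger}$ and $\|C\|\leq1$. For a local potential,
\begin{equation}
A=|U|^{1/2},\qquad C=\mathrm{sgn}\,U.
\end{equation}
We assume Eq.~(\ref{eq:kato}) in this section and the next, and write
$K(z)=A(H_{f}-z)^{-1}A^{\dagger}$.

We begin with the part of Kato's theory \cite{Kato} that we need, derived in a
form suited to our purpose. Letting $z\to-\epsilon$ and then $\epsilon\to0^{+}$
in Eq.~(\ref{eq:kato}) gives $A^{\dagger}A\leq\kappa H_{f}$. So for real
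$\lambda$ the form sum $H_{i}$ is self-adjoint and nonnegative, with form domain
$\mathcal{Q}$. The resolvent identity gives
\begin{equation}
\|A(H_{i}-z)^{-1}A^{\dagger}\|=\|(1+\lambda K(z)C)^{-1}K(z)\|
\leq\frac{\kappa}{1-q}.
\label{eq:Ki}
\end{equation}

On the space $\mathcal{L}=L^{2}(\mathbb{R};\mathcal{H})$ of functions of time,
let $\Pi_{t}$ be the projection onto functions supported in $(-\infty,t)$. For
$\psi\in\mathcal{Q}$ and smooth $h$ of compact support, define
\begin{equation}
(\Gamma\psi)(t)=A\,e^{-iH_{f}t}\psi,\qquad
(Gh)(t)=A\int_{-\infty}^{t}ds\,e^{-iH_{f}(t-s)}A^{\dagger}h(s).
\label{eq:defs}
\end{equation}
An integration by parts shows that the integral lies in $\mathcal{Q}$ and is
bounded there uniformly in $t$. The Fourier transform of $e^{-\epsilon t}Gh$ is
$-iK(E+i\epsilon)$ times that of $e^{-\epsilon t}h$, so Plancherel's theorem
gives $\|G\|\leq\kappa$. The adjoint, $G^{\dagger}$, is the same integral taken
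over $s>t$, and therefore
\[
\Big\|\int_{-\infty}^{\infty}ds\,e^{iH_{f}s}A^{\dagger}h(s)\Big\|^{2}
=\langle h,(G+G^{\dagger})h\rangle.
\]
The vector on the left is $\Gamma^{\dagger}h$. Thus $\Gamma$ extends to a bounded
map from $\mathcal{H}$ to $\mathcal{L}$, and
\begin{equation}
\|G\|\leq\kappa,\qquad\Gamma\Gamma^{\dagger}=G+G^{\dagger},\qquad
\|\Gamma\|^{2}\leq2\kappa,\qquad\Pi_{t}\,G\,(1-\Pi_{t})=0.
\label{eq:basic}
\end{equation}
The last relation expresses causality. Since $A$ is closed, approximation shows
that $(\Gamma\psi)(t)=Ae^{-iH_{f}t}\psi$ and
$(Gh)(t)=Ae^{-iH_{f}t}\Gamma^{\dagger}\Pi_{t}h$ at almost every $t$, for all
$\psi\in\mathcal{H}$ and $h\in\mathcal{L}$.

For real $\lambda$ and $\phi\in\mathcal{Q}$, put
\[
\phi(t)=e^{iH_{f}t}e^{-iH_{i}t}\phi,\qquad u(t)=A\,e^{-iH_{i}t}\phi,\qquad
M=-i\lambda C.
\]
By Eq.~(\ref{eq:Ki}), the argument just given applies also to $H_{i}$, so
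$u\in\mathcal{L}$. Differentiating $\langle\chi,\phi(t)\rangle$ for
$\chi\in\mathcal{Q}$ and integrating again, we find
\begin{equation}
\phi(t)-\phi(s)=\Gamma^{\dagger}(\Pi_{t}-\Pi_{s})Mu.
\label{eq:duhamel}
\end{equation}
Hence $e^{iH_{f}t}e^{-iH_{i}t}$ has strong limits as $t\to\pm\infty$. So does its
adjoint, by exchanging the roles of the two Hamiltonians. The limits of
$e^{iH_{i}t}e^{-iH_{f}t}$ at $-\infty$ and $+\infty$, the M{\o}ller operators
$\Omega_{\mathrm{in}}$ and $\Omega_{\mathrm{out}}$, are therefore unitary. Each
transforms $H_{f}$ into $H_{i}$, and
$S=\Omega_{\mathrm{out}}^{\dagger}\Omega_{\mathrm{in}}$ commutes with $H_{f}$.

Setting $s=-\infty$ in Eq.~(\ref{eq:duhamel}) and applying $Ae^{-iH_{f}t}$ gives
$u=\Gamma\xi+GMu$, with $\xi=\phi(-\infty)$. So $u=L\xi$ and $\phi(t)=W(t)\xi$,
where
\begin{equation}
L=(1-GM)^{-1}\Gamma,\qquad W(t)=1+\Gamma^{\dagger}\Pi_{t}ML.
\label{eq:W}
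\end{equation}
In particular,
\begin{equation}
W(-\infty)=1,\qquad W(0)=\Omega_{\mathrm{in}},\qquad
W(\infty)=S=1+\Gamma^{\dagger}M(1-GM)^{-1}\Gamma.
\label{eq:S}
\end{equation}
From here on we use these formulae as definitions for all \emph{complex}
$\lambda$ with $q<1$.

Next we construct a square root of $S$. For $0\leq a\leq1$, let
\begin{equation}
S_{a}=1-a+aS,\qquad D_{a}=G-a\Gamma\Gamma^{\dagger}=(1-a)G-aG^{\dagger}.
\label{eq:Da}
\end{equation}
The kernel of $D_{a}$ is the mixture of retarded and advanced kernels that
appears in the formal expansion of Mielnik and Pleba\'nski \cite{MP}. What
matters here is that $D_{a}$ is a convex combination of $G$ and $-G^{\dagger}$,
so that $\|D_{a}\|\leq\kappa$. We may then define
\begin{equation}
T_{a}=\Gamma^{\dagger}M(1-D_{a}M)^{-1}\Gamma,\qquad
\|T_{a}\|\leq\frac{2q}{1-q}.
\label{eq:Ta}
\end{equation}
From Eqs.~(\ref{eq:W}) and (\ref{eq:S}),
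\begin{equation}
(1-D_{a}M)L=\Gamma+a\Gamma\Gamma^{\dagger}ML=\Gamma S_{a}.
\label{eq:LS}
\end{equation}
It follows that $T_{a}S_{a}=S-1$ and $(1-aT_{a})S_{a}=1$.

We will twice use the following continuity argument. If a norm continuous family
of operators on $[0,1]$ starts at the identity and is bounded below by one
positive constant, then every member is invertible. Indeed, any inverse is
bounded by the reciprocal of that constant, so invertibility propagates in steps
of fixed length. The $S_{a}$ have uniformly bounded left inverses, so the
argument applies and
\begin{equation}
S_{a}^{-1}=1-aT_{a},\qquad(S-1)S_{a}^{-1}=T_{a}.
\label{eq:Sinv}
\end{equation}
Thus the spectrum of $S$ avoids $(-\infty,0]$. Off that cut the principal
branches satisfy
\begin{equation}
\ln z=\int_{0}^{1}da\,\frac{z-1}{1-a+az},\qquad
z^{-1/2}=\int_{0}^{1}\frac{d\mu(a)}{1-a+az},\qquad
d\mu(a)=\frac{da}{\pi\sqrt{a(1-a)}},
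\label{eq:scalar}
\end{equation}
and these identities carry over to operators by the holomorphic functional
calculus. Note that $\mu$ is a probability measure, with $\int a\,d\mu=1/2$ and
$\int a(1-a)\,d\mu=1/8$.

We define
\begin{equation}
U_{if}=\Omega_{\mathrm{in}}\,S^{-1/2}.
\label{eq:Uif}
\end{equation}
For real $\lambda$ this is unitary and transforms $H_{f}$ into $H_{i}$. In a
partial wave, the second factor removes the familiar phase $e^{i\delta_{l}}$ from
the scattering solution. Eqs.~(\ref{eq:LS}) to (\ref{eq:scalar}) give the closed
form
\begin{equation}
U_{if}=\int_{0}^{1}d\mu(a)\,W(0)S_{a}^{-1}
=1+\int_{0}^{1}d\mu(a)\,\Gamma^{\dagger}(\Pi_{0}-a)M(1-D_{a}M)^{-1}\Gamma,
\label{eq:closed}
\end{equation}
which is analytic for $q<1$. Writing $U_{if}=1+\sum_{n\geq1}\lambda^{n}X_{n}$ and
expanding $\Theta=i\ln U_{if}$ about $\lambda=0$, we obtain every coefficient as
a bounded operator:
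\begin{equation}
X_{n}=(-i)^{n}\int_{0}^{1}d\mu(a)\,
\Gamma^{\dagger}(\Pi_{0}-a)C(D_{a}C)^{n-1}\Gamma,\qquad
\frac{\Theta^{(n)}}{n!}=i\sum_{k=1}^{n}\frac{(-1)^{k-1}}{k}
\sum_{n_{1}+\dots+n_{k}=n}X_{n_{1}}\cdots X_{n_{k}}.
\label{eq:coeffs}
\end{equation}
The $\Theta^{(n)}$ are Hermitian because $U_{if}$ is unitary for real $\lambda$.

To compare with Ref.~\cite{Hoffmann1}, take one partial wave of a spherically
symmetric potential. At first order,
\[
\Theta^{(1)}=\Gamma^{\dagger}(\Pi_{0}-\tfrac{1}{2})C\Gamma
=-\frac{1}{2}\int_{-\infty}^{\infty}dt\,\mathrm{sgn}(t)\,
e^{iH_{f}t}\,U\,e^{-iH_{f}t}.
\]
Its matrix elements between free waves are the principal part distribution
$-i\,P\,2mU_{l}(k_{1},k_{2})/(k_{1}^{2}-k_{2}^{2})$, which is Hoffmann's result.

At each order, Eq.~(\ref{eq:problem}) leaves a function of $H_{f}$ undetermined,
and the principal part rule selects a real transformation \cite{Hoffmann2}. Ours
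is real, since complex conjugation sends $\Omega_{\mathrm{in}}$ to
$\Omega_{\mathrm{out}}=\Omega_{\mathrm{in}}S^{-1}$ and $S^{-1/2}$ to $S^{1/2}$.
There is no other real solution. To see this, let $U'=1+\mathcal{O}(\lambda)$ be
a formal series with bounded, real coefficients that, order by order, is unitary
and transforms $(H_{f}+1)^{-1}$ into $(H_{i}+1)^{-1}$. The coefficients of
$Z=U_{if}^{\dagger}U'$ commute with $H_{f}$. The radial Hamiltonian has simple
spectrum, so they are functions of $H_{f}$ and, being real, are Hermitian.
Unitarity then reads $Z^{2}=1$, which with $Z=1+\mathcal{O}(\lambda)$ forces
$Z=1$. So Eq.~(\ref{eq:coeffs}) is the unique continuation of the principal part
theory to all orders.

\section{\label{sec:convergence}Convergence of the generator}

Our aim is to show that the spectrum of $U_{if}$ avoids $(-\infty,0]$ on the
whole complex disc $q<1$. There $U_{if}$ need be neither unitary nor close to
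the identity, and its two factors do not commute, so their separate spectra do
not decide the matter. We will show instead that $\Gamma$ maps both $\psi$ and
$U_{if}\psi$ into one half-space of $\mathcal{L}$, which keeps their convex
combinations away from zero.

For any $\xi\in\mathcal{H}$, put $u=L\xi$, so that $\Gamma\xi=u-GMu$. Then
Eqs.~(\ref{eq:basic}) and (\ref{eq:W}) give
\begin{equation}
\Gamma W(t)\xi=u-GMu+(G+G^{\dagger})\Pi_{t}Mu
=u-\{G(1-\Pi_{t})-G^{\dagger}\Pi_{t}\}Mu.
\end{equation}
By causality, $G(1-\Pi_{t})h$ is supported after time $t$ and
$G^{\dagger}\Pi_{t}h$ before it, for any $h$. These functions are orthogonal, so
\[
\|\{G(1-\Pi_{t})-G^{\dagger}\Pi_{t}\}h\|^{2}
\leq\kappa^{2}\|(1-\Pi_{t})h\|^{2}+\kappa^{2}\|\Pi_{t}h\|^{2}
=\kappa^{2}\|h\|^{2}.
\]
Since $\|M\|\leq|\lambda|$, we have for all $\xi$ and all
$t\in[-\infty,\infty]$
\begin{equation}
\mathrm{Re}\,\langle L\xi,\Gamma W(t)\xi\rangle\geq(1-q)\|L\xi\|^{2}.
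\label{eq:half}
\end{equation}

We need the same inequality with $S^{1/2}$ in place of $W(t)$. Given $\xi$ and
$a$, let $\zeta=S_{a}^{-1}\xi$, so that $\xi=(1-a)\zeta+aS\zeta$. We apply
Eq.~(\ref{eq:half}) to $\zeta$ at $t=\infty$ and to $S\zeta$ at $t=-\infty$:
\begin{align}
\mathrm{Re}\,\langle L\xi,\Gamma SS_{a}^{-1}\xi\rangle
&=(1-a)\,\mathrm{Re}\,\langle L\zeta,\Gamma S\zeta\rangle
+a\,\mathrm{Re}\,\langle LS\zeta,\Gamma S\zeta\rangle\nonumber\\
&\geq(1-q)\{(1-a)\|L\zeta\|^{2}+a\|LS\zeta\|^{2}\}\nonumber\\
&\geq(1-q)\|L\xi\|^{2}.
\end{align}
The last step uses convexity of the squared norm. Integrating with $d\mu(a)$
gives
\begin{equation}
\mathrm{Re}\,\langle L\xi,\Gamma S^{1/2}\xi\rangle\geq(1-q)\|L\xi\|^{2}.
\label{eq:halfroot}
\end{equation}
This step is modelled on Drury's result that the geometric mean of two matrices
with positive real part again has positive real part \cite{Drury}.

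Now take any $\psi\in\mathcal{H}$ and $0\leq b\leq1$, and set
\[
\xi=S^{-1/2}\psi,\qquad u=L\xi,\qquad
\chi=(1-b+bU_{if})\psi=(1-b)S^{1/2}\xi+bW(0)\xi.
\]
Eqs.~(\ref{eq:half}) and (\ref{eq:halfroot}) combine to give
$(1-q)\|u\|^{2}\leq\mathrm{Re}\,\langle u,\Gamma\chi\rangle$, and so
\begin{equation}
\|u\|\leq\frac{\sqrt{2\kappa}}{1-q}\,\|\chi\|.
\label{eq:ubound}
\end{equation}
To express $(U_{if}-1)\psi$ through $u$, we note from Eq.~(\ref{eq:Sinv}) that
\[
S^{1/2}-1=\int_{0}^{1}d\mu(a)\,S_{a}^{-1}(S-S_{a})
=\int_{0}^{1}d\mu(a)\,(1-a)(1-aT_{a})(S-1).
\]
With $(S-1)\xi=\Gamma^{\dagger}Mu$ and $(W(0)-1)\xi=\Gamma^{\dagger}\Pi_{0}Mu$,
this gives
\begin{equation}
(U_{if}-1)\psi=W(0)\xi-S^{1/2}\xi
=\Gamma^{\dagger}(\Pi_{0}-\tfrac{1}{2})Mu
+\int_{0}^{1}d\mu(a)\,a(1-a)\,T_{a}\Gamma^{\dagger}Mu.
\end{equation}
Using Eqs.~(\ref{eq:Ta}) and (\ref{eq:ubound}),
\begin{equation}
\|(U_{if}-1)\psi\|
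\leq\Big\{\frac{1}{2}+\frac{1}{8}\,\frac{2q}{1-q}\Big\}\frac{2q}{1-q}\,\|\chi\|
\leq\frac{q}{(1-q)^{2}}\,\|\chi\|.
\label{eq:key}
\end{equation}

Since $\psi=\chi-b(U_{if}-1)\psi$, the operators $1-b+bU_{if}$ are bounded below,
uniformly in $b$. By the continuity argument they are all invertible. So the
spectrum of $U_{if}$ avoids the cut, and
\begin{equation}
\Theta=i\ln U_{if}=i\int_{0}^{1}db\,(U_{if}-1)(1-b+bU_{if})^{-1}
\end{equation}
is analytic on the whole disc $q<1$. By Eq.~(\ref{eq:key}),
$\|\Theta\|\leq q/(1-q)^{2}$. This gives $\|\Theta^{(1)}\|\leq\kappa$. For
$n\geq2$, Cauchy's inequality on the circle $q=(n-1)/(n+1)$ gives
\[
\frac{\|\Theta^{(n)}\|}{n!}
\leq\kappa^{n}\Big(1+\frac{2}{n-1}\Big)^{n-1}\frac{(n+1)^{2}}{4}
\leq\frac{e^{2}}{4}\,(n+1)^{2}\kappa^{n}.
\]

Let $\Theta_{N}$ be the sum of the series through order $N$. The remainder is
summed using $(N+2+j)^{2}\leq(N+2)^{2}(j+1)(j+2)/2$ for $j\geq0$. For Hermitian
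generators we also have
$\|e^{-i\Theta}-e^{-i\Theta_{N}}\|\leq\|\Theta-\Theta_{N}\|$. We have proved the
following.

\medskip\noindent\textbf{Result 1.}
\textit{If $q=|\lambda|\kappa<1$, the series for $\Theta$ converges absolutely in
operator norm. For real $\lambda$ its sum solves Eq.~(\ref{eq:problem}), each
$e^{-i\Theta_{N}}$ is unitary, and}
\begin{equation}
\frac{\|\Theta^{(n)}\|}{n!}\leq2(n+1)^{2}\kappa^{n},\qquad
\|U_{if}-e^{-i\Theta_{N}}\|\leq\frac{2(N+2)^{2}\,q^{N+1}}{(1-q)^{3}}.
\label{eq:result1}
\end{equation}

These are operator norm bounds, so they hold for all normalized wavepackets at
once, whatever their energy or angular momentum.

\section{\label{sec:radius}The radius of convergence}

We now take $H_{f}=-\nabla^{2}/2m$ in three dimensions and a real, local $U$. For
$z=k^{2}/2m$ with $\mathrm{Im}\,k>0$, the kernel of $(H_{f}-z)^{-1}$ is
\[
\frac{m}{2\pi}\,
\frac{e^{ik|\boldsymbol{r}-\boldsymbol{r}'|}}{|\boldsymbol{r}-\boldsymbol{r}'|}.
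\]
Its modulus is the kernel at $z=-\epsilon$, with
$\epsilon=(\mathrm{Im}\,k)^{2}/2m$. So
$\|K(z)\|\leq\|K(-\epsilon)\|=\|A(H_{f}+\epsilon)^{-1/2}\|^{2}$. The last
quantity increases to $1/\lambda_{c}$ as $\epsilon\to0^{+}$, by
Eq.~(\ref{eq:lambdac}). This is the standard identity
\begin{equation}
\kappa=1/\lambda_{c},
\label{eq:kappac}
\end{equation}
and Result 1 shows that the radius of convergence is at least $\lambda_{c}$.

For an upper bound we assume only that $|U|\leq\mathrm{const}\,(H_{f}+1)$ as
forms. Let $Z(\lambda)$ be \emph{any} family of bounded, invertible operators,
analytic for $|\lambda|<\rho$, with $ZH_{f}Z^{-1}=H_{i}$ for small real
$\lambda$. Fix $\epsilon>0$ and put $B=(H_{f}+\epsilon)^{-1/2}$. Then $Y=BUB$ is
bounded and Hermitian, and for small real $\lambda$
\begin{equation}
Z(\lambda)\,B^{2}\,Z(\lambda)^{-1}=(H_{i}+\epsilon)^{-1}
=\sum_{n=0}^{\infty}(-\lambda)^{n}BY^{n}B.
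\end{equation}
The left side is analytic for $|\lambda|<\rho$. So for every $\rho'<\rho$ and
every $\phi$, the sequence $(\rho')^{2n}\langle B\phi,Y^{2n}B\phi\rangle$ is
bounded. The spectral measure of $Y$ in the vector $B\phi$ is therefore
supported in $[-1/\rho,1/\rho]$. Such vectors are dense, so $\|Y\|\leq1/\rho$.
Letting $\epsilon\to0^{+}$, we obtain
\begin{equation}
H_{f}+\rho U\geq0\quad\text{and}\quad H_{f}-\rho U\geq0.
\label{eq:upper}
\end{equation}
Let $\lambda_{b}$ be the largest $\rho$ for which both inequalities hold. If $U$
has one sign, $\lambda_{b}=\lambda_{c}$. Taking $Z=e^{-i\Theta}$ gives the
following, which completes the proof of Eq.~(\ref{eq:main}).

\medskip\noindent\textbf{Result 2.}
\textit{For a real, local potential in three dimensions with $\lambda_{c}>0$, the
radius of norm convergence of the series for $\Theta$ lies between $\lambda_{c}$
and $\lambda_{b}$. If $U$ has one sign, the radius is exactly $\lambda_{c}$, and
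no solution of Eq.~(\ref{eq:problem}) has a larger one.}
\medskip

For a spherically symmetric potential, $\Theta$ commutes with rotations and
Eq.~(\ref{eq:result1}) holds in every partial wave. The centrifugal term is
positive, so the supremum in Eq.~(\ref{eq:lambdac}) can be taken over $s$-waves.
Hence for $U$ of one sign the $l=0$ series alone has radius $\lambda_{c}$. The
zero energy $s$-wave Green function is $2m\,r_{<}$, with $r_{<}=\min(r,r')$, so
\begin{equation}
\frac{1}{\lambda_{c}}=\big\|\,|U(r)|^{1/2}\,2m\,r_{<}\,|U(r')|^{1/2}\big\|
\leq2m\int_{0}^{\infty}dr\,r\,|U(r)|.
\label{eq:bargmann}
\end{equation}
The norm is that of the integral operator, and the inequality is Bargmann's
\cite{Bargmann}. So $2m\int dr\,r|V|<1$ is a simple sufficient condition for
convergence.

The example of Ref.~\cite{Hoffmann1} is the spherical well or barrier, with
$U=1/R$ for $r\leq R$ and $U=0$ outside. Binding begins when the zero energy
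solution in the well, $\sin(r\sqrt{2m|\lambda|/R})$, has zero slope at $r=R$. The
radius of convergence is therefore
\begin{equation}
\lambda_{c}=\frac{\pi^{2}}{8mR}.
\label{eq:well}
\end{equation}
Beyond this value the series diverges even for the barrier, which has no bound
state.

For $U=1/(2mr^{2})$, Hardy's inequality gives the radius $1/4$. For
$U=(1+r)^{-s}$ with $0<s<2$, or for $U=1/r$, dilating a trial function shows that
Eq.~(\ref{eq:upper}) fails for every $\rho>0$. These potentials admit no norm
convergent generator series at all. So decay faster than $1/r$, which is enough
to define the phase shifts, is not enough for convergence of the generator.

\section{\label{sec:coulomb}Inclusion of a Coulomb potential}

Since the Coulomb potential cannot be expanded in this way, we follow
Refs.~\cite{Hoffmann1,Hoffmann2} and place it in the unperturbed Hamiltonian,
\begin{equation}
H_{C}=\frac{1}{2m}\Big\{-\frac{d^{2}}{dr^{2}}+w(r)\Big\},\qquad
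w(r)=\frac{l(l+1)}{r^{2}}+\frac{c}{r},\qquad c=2mZ_{1}Z_{2}\alpha>0,
\end{equation}
with wavefunctions vanishing at the origin. To use Result 1 we must bound its
Green function uniformly in the energy.

For real $E\neq0$, let $\varphi$ be the solution of $\varphi''=(w-2mE)\varphi$
that decays at infinity if $E<0$, or is outgoing with unit amplitude if
$E=p^{2}/2m>0$. We first show that $\sigma=|\varphi|^{2}$ is positive and
decreasing. For $E<0$ this holds because $\sigma$ is strictly convex and tends to
zero.

For $E>0$, put $\omega=-\sigma'$. The differential equation gives
$\omega''=4(w-2mE)\omega-2w'\sigma$, and from this
\begin{equation}
\mathcal{E}\equiv\tfrac{1}{2}(\omega')^{2}-2(w-2mE)\omega^{2}+2w'\sigma\omega
\quad\text{satisfies}\quad
\mathcal{E}'=-4w'\omega^{2}+2w''\sigma\omega.
\end{equation}
Since $w'<0$ and $w''>0$, we have $\mathcal{E}'>0$ wherever $\omega>0$. The
asymptotic expansion of the outgoing Coulomb wave (\cite{DLMF}, section 33.11)
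gives
\[
\sigma=1+\frac{c}{2p^{2}r}+\mathcal{O}(r^{-2}),
\]
and may be differentiated term by term. So $\omega>0$ for large $r$ and
$\mathcal{E}(\infty)=0$. If $\omega$ had a largest zero, $r_{0}$, integration from
$r_{0}$ to infinity would give $\mathcal{E}(r_{0})<0$. But
$\mathcal{E}(r_{0})=\frac{1}{2}\omega'(r_{0})^{2}\geq0$. Hence $\omega>0$
everywhere, as claimed.

The second solution $\varphi(r)\int_{0}^{r}ds\,\varphi(s)^{-2}$ is then bounded by
$r/|\varphi(r)|$, so it vanishes at the origin. It has unit Wronskian with
$\varphi$. The kernel of $(H_{C}-E-i0)^{-1}$ is therefore
\begin{equation}
g(r,r')=2m\,\varphi(r)\varphi(r')\int_{0}^{r_{<}}\frac{ds}{\varphi(s)^{2}},
\qquad\text{and so}\qquad|g(r,r')|\leq2m\,r_{<}.
\label{eq:gbound}
\end{equation}

It remains to pass to complex energies. Let $U$ be spherically symmetric with
$\lambda_{c}>0$, and let $h_{1},h_{2}$ be bounded, with compact support in
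$(0,\infty)$. Consider
\[
F(z)=\langle Ah_{1},(H_{C}-z)^{-1}Ah_{2}\rangle,\qquad\mathrm{Im}\,z>0.
\]
By Eqs.~(\ref{eq:bargmann}) and (\ref{eq:gbound}), its boundary values at
$E\neq0$ are bounded by $\|h_{1}\|\|h_{2}\|/\lambda_{c}$. We use two facts about
analytic functions on the disc (\cite{Duren}, chapters 2 and 3). A function with
nonnegative imaginary part belongs to the Hardy class $H^{1/2}$. A function in
that class whose boundary values are bounded almost everywhere by a constant is
bounded by the same constant inside. By polarization, $F$ is a linear combination
of functions with nonnegative imaginary part. So, after a conformal map, the
bound on $F$ extends to the upper half-plane. The lower half-plane follows by
taking adjoints. Thus $\kappa\leq1/\lambda_{c}$ for $H_{C}$.

\medskip\noindent\textbf{Result 3.}
\textit{For every $l$ and every repulsive Coulomb strength, the generator series
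for $H_{C}+\lambda U$ converges in norm for $|\lambda|<\lambda_{c}$, where
$\lambda_{c}$ is the critical coupling without the Coulomb field. The bounds of
Eq.~(\ref{eq:result1}) hold with $\kappa$ replaced by $1/\lambda_{c}$.}
\medskip

For $U$ of one sign, no larger radius is valid for all $c$. This follows from the
proof of Eq.~(\ref{eq:upper}), applied to $H_{C}$ with $l=0$, on letting
$c\to0$.

\section{\label{sec:phase}The phase shift formula}

The same algebra applies at a fixed momentum $p>0$, under weaker conditions. Here
$c$ may be positive, negative or zero, and we assume only
\begin{equation}
\int_{0}^{\infty}dr\,\min(r,1)\,|U(r)|<\infty.
\label{eq:class}
\end{equation}
This admits any power singularity weaker than $1/r^{2}$ and any power decay
faster than $1/r$.

Choose the phase of the outgoing wave so that
$y_{l}=\sqrt{2/\pi}\,\mathrm{Im}\,\varphi$ is the regular unperturbed solution.
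With $r_{>}=\max(r,r')$,
\[
g(r,r')=\frac{2m}{p}\,\mathrm{Im}\,\varphi(r_{<})\;\varphi(r_{>}),\qquad
\mathrm{Im}\,g(r,r')=\frac{\pi m}{p}\,y_{l}(r)\,y_{l}(r').
\]
Both solutions are bounded at infinity, while $y_{l}\sim r^{l+1}$ and
$\varphi\sim r^{-l}$ at the origin. So $|g|\leq\mathrm{const}\,\min(r_{<},1)$ at
fixed $p$ and $l$. By Eq.~(\ref{eq:class}), $AgA$ is Hilbert--Schmidt and
$v=Ay_{l}$ is square integrable. For $-1\leq x\leq1$, define
\begin{equation}
g_{x}=\mathrm{Re}\,g+ix\,\mathrm{Im}\,g,\qquad K_{x}=Ag_{x}A,\qquad
q_{l}(p)=|\lambda|\,\|K_{1}\|.
\end{equation}
Note that $g_{0}$ is the principal part Green function.

For $q_{l}(p)<1$, the Lippmann--Schwinger equation \cite{Newton} gives the phase
shift relative to the unperturbed wave as
\[
e^{2i\delta_{l}(p)}
=1-\frac{2\pi im}{p}\,\langle v,\lambda C(1+\lambda K_{1}C)^{-1}v\rangle.
\]
This is Eq.~(\ref{eq:S}) with $G=-iK_{1}$ and $\Gamma=\sqrt{2\pi m/p}\;v$,
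regarded as a map from $\mathbb{C}$ to $L^{2}(0,\infty)$. These satisfy
$G+G^{\dagger}=\Gamma\Gamma^{\dagger}$, and $D_{a}=-iK_{1-2a}$. So
Eqs.~(\ref{eq:Sinv}) and (\ref{eq:scalar}) give
$2i\delta_{l}=\int_{0}^{1}da\,T_{a}$, on the branch that vanishes at $\lambda=0$.
The contribution of order $n$ is
\begin{equation}
\delta_{l}^{(n)}(p)=(-1)^{n}\,\frac{\pi m}{2p}\int_{-1}^{1}dx\,
\langle y_{l},V(g_{x}V)^{n-1}y_{l}\rangle.
\label{eq:deltan}
\end{equation}
Since $\|K_{x}\|\leq\|K_{1}\|$, it obeys
\begin{equation}
|\delta_{l}^{(n)}(p)|\leq\beta_{l}(p)\,q_{l}(p)^{n-1},\qquad
\beta_{l}(p)=\frac{\pi m}{p}\int_{0}^{\infty}dr\,|V|\,y_{l}^{2}.
\label{eq:deltabound}
\end{equation}
If $V$ has one sign, $\beta_{l}=|\delta_{l}^{(1)}|$. For $c\geq0$,
Eq.~(\ref{eq:gbound}) and its limit as $c\to0$ give
$q_{l}(p)\leq|\lambda|/\lambda_{c}$ for all $l$ and $p$.

The cases $n=1,2$ of Eq.~(\ref{eq:deltan}) reproduce the formulae of
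Ref.~\cite{Hoffmann1}, and the next is
\[
\delta_{l}^{(3)}=-\frac{\pi m}{p}\,\langle y_{l},Vg_{0}Vg_{0}Vy_{l}\rangle
-\frac{1}{3}\big(\delta_{l}^{(1)}\big)^{3}.
\]
Every term is finite with the Coulomb potential included, as conjectured in
Ref.~\cite{Hoffmann2}. The series necessarily agrees with the arctangent of the
Born series for $\tan\delta_{l}$. Estimates at fixed momentum go back to Kohn
\cite{Kohn}, and other closed forms for the coefficients were given by Au
\textit{et al}. \cite{Au}.

We test Eq.~(\ref{eq:deltabound}) on the spherical well or barrier, with $c=0$
and $l=0$. There $|g|\leq2m/p$, so $q_{0}(p)\leq2|\eta|$ with $\eta=m\lambda/p$.
The phase shift series thus converges if either $|\eta|<1/2$ or
$|\lambda|<\lambda_{c}$. Matching the exact solution at $r=R$ gives, with
$\tau^{2}=2m\lambda R$,
\[
\lim_{p\to0}\frac{\delta_{0}(p)}{pR}=\frac{\tanh\tau}{\tau}-1
=\frac{8}{\pi^{2}}\sum_{j=1,3,\dots}\frac{1}{j^{2}+\lambda/\lambda_{c}}-1,
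\]
uniformly for small complex $\lambda$. Expanding in $\lambda$ and using
$\sum_{j=1,3,\dots}j^{-4}=\pi^{4}/96$, we find
\begin{equation}
\lim_{p\to0}\left|\frac{\delta_{0}^{(n)}(p)}{\delta_{0}^{(1)}(p)}\right|
=\Big(\frac{|\lambda|}{\lambda_{c}}\Big)^{n-1}\,
\frac{96}{\pi^{4}}\sum_{j=1,3,\dots}\frac{1}{j^{2n+2}}.
\end{equation}
Our bound for this ratio is $(|\lambda|/\lambda_{c})^{n-1}$. The remaining factor
lies between $96/\pi^{4}>0.985$ and $1$, so at low energy the bound is attained
to within $1.5\%$ at every order.

\section{\label{sec:comparison}Comparison with the Born and Magnus series}

The Green function method expands $\Omega_{\mathrm{in}}$ itself, as in
Eq.~(\ref{eq:W}), and its truncations are not unitary. Convergence of such an
expansion does not in general pass to the logarithm. For a linear differential
equation with matrix coefficients the solution is entire in the coupling, yet the
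Magnus series can diverge \cite{MoanNiesen}. In our problem, the direct estimate
$\|U_{if}-1\|\leq2q/(1-q)$ from Eq.~(\ref{eq:closed}), used in the power series
for the logarithm, would reach only $q<1/3$. Result 1 shows that unitarity at
each order can be had on the whole of Kato's disc.

The time-dependent alternative is to expand the logarithm of
\[
U_{I}(t,s)=e^{iH_{f}t}\,e^{-iH_{i}(t-s)}\,e^{-iH_{f}s},\qquad
-\infty\leq s<t\leq\infty,
\]
with strong limits understood at infinite times. We return to the general setting
of section \ref{sec:unitary} and put $\Pi=\Pi_{t}-\Pi_{s}$. Solving
Eq.~(\ref{eq:duhamel}) on this interval gives
\[
U_{I}(t,s)=1+\Gamma^{\dagger}\Pi M(1-G\Pi M)^{-1}\Gamma,
\]
which is the formula for $S$ with $M$ replaced by $\Pi M$. The derivation of
Eq.~(\ref{eq:Sinv}) used no property of $M$ except $\|M\|\leq|\lambda|$. So
\begin{equation}
\ln U_{I}(t,s)=\sum_{n=1}^{\infty}\int_{0}^{1}da\,
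\Gamma^{\dagger}\Pi M(D_{a}\Pi M)^{n-1}\Gamma.
\label{eq:magnus}
\end{equation}
This is the expansion of the logarithm in powers of $\lambda$, and is therefore
the Magnus series. As a formal identity it is the formula of Mielnik and
Pleba\'nski \cite{MP}, and related sums over retarded and advanced orderings
appear in Ref.~\cite{Brandhuber}. In the factorized form, each term can be
bounded by Eq.~(\ref{eq:basic}) and $\|D_{a}\|\leq\kappa$, without integrating a
norm over time.

\medskip\noindent\textbf{Result 4.}
\textit{On every time interval, finite or infinite, the $n$-th term of the
interaction picture Magnus series has norm at most $2q^{n}$. For $q<1$ the series
converges to $\ln U_{I}(t,s)$, uniformly in $s$ and $t$. This includes the series
for $\ln S$ and $\ln\Omega_{\mathrm{in}}$.}
\medskip

The constant in the condition $q<1$ cannot be increased. For a potential of one
sign in three dimensions, Eqs.~(\ref{eq:kappac}) and (\ref{eq:upper}) show that
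the Magnus series for $\Omega_{\mathrm{in}}=U_{I}(0,-\infty)$ has radius exactly
$1/\kappa$. For the spherical well, Eq.~(\ref{eq:pi}) guarantees convergence only
for $t-s<\pi R/|\lambda|$. Result 4 guarantees it for all times whenever the well
is below the binding threshold.

\section{\label{sec:conclusions}Conclusions}

We set out to decide whether the unitary perturbation theory of
Ref.~\cite{Hoffmann1} converges. We found its generator to all orders and proved
norm convergence, with an explicit remainder, under Kato's resolvent condition.
For potentials of one sign in three dimensions the radius of convergence is the
binding threshold, the largest that any such theory can have. Convergence on that
disc survives the addition of a repulsive Coulomb field. The same condition gives
convergence of the Magnus series over infinite times.

The proof rests on two observations. Mixing the retarded and advanced Green
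functions, either by a convex combination or on complementary time intervals,
does not increase their norm. The positivity that results then passes from $S$ to
its square root.

Some questions remain. For potentials that change sign, and for a single partial
wave with $l\geq1$ or $c>0$, we have bounds on the radius but not its exact
value. We do not claim that the factor $(n+1)^{2}$ in Eq.~(\ref{eq:result1}) is
optimal. For an attractive Coulomb field our results are limited to the phase
shifts. There a perturbation generally moves the bound state energies, so a
unitary relation could be sought only between the continuous parts of the two
Hamiltonians.

\end{document}
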